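\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PC}{\textsc{Path Cover}\xspace}
\newcommand{\PP}{\textsc{Path Partition}\xspace}
\newcommand{\CSP}{\textsc{Binary CSP}\xspace}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\title{Parameterized Complexity of Path Cover:\\ Tight Bounds for Treewidth and Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \PC problem asks whether $k$ paths, which are allowed to overlap, suffice to visit all vertices of an undirected $n$-vertex graph. Foucaud et al.\ [TCS 2026] solved it in time $n^{\tw^{O(\tw)}}$, where $\tw$ is the treewidth, and left open whether it is fixed-parameter tractable for this parameter.

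We answer this question negatively, unless the W-hierarchy collapses to FPT: \PC is XNLP-complete for pathwidth, and hence W[$t$]-hard for every $t$.

We then determine the optimal exponent of $n$ up to a constant factor. On graphs of treewidth $w$, the problem can be solved in time $f(w)\cdot n^{O((2+\sqrt2)^w)}$. Under the Primal Pathwidth ETH, it cannot be solved in time $f(w)\cdot n^{o((2+\sqrt2)^w)}$, even on graphs of pathwidth $w$. The algorithm rests on a general lemma that extends the rank-based approach from single partial solutions to multisets of partial solutions.

\medskip\noindent\textbf{Keywords:} \PC, parameterized complexity, treewidth, pathwidth, representative sets.
\end{abstract}

\section{Introduction}

The purpose of this paper is to determine the complexity of \PC on graphs of bounded treewidth. Input graphs are simple and undirected. A path does not repeat vertices and may consist of a single vertex.

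\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\PC\\
\textbf{Input:} A graph $G$ and an integer $k$.\\
\textbf{Question:} Are there at most $k$ paths, not necessarily disjoint, that together contain all vertices of $G$?
\end{minipage}}
\medskip

The case $k=1$ is \textsc{Hamiltonian Path}, a standard example of a problem that is fixed-parameter tractable (FPT) for treewidth. The same is true of \PP, where the paths must be vertex-disjoint. Once paths may overlap, any number of them can cross a small separator, and the natural dynamic program has to count how many cross it in each possible way. Foucaud, Majumder, M\"omke and Roshany-Tabrizi~\cite{FMMR} obtained an XP algorithm in this manner, with running time $n^{\tw^{O(\tw)}}$, and asked whether an FPT algorithm exists. Chakraborty, Defrain, Foucaud, Mari and Tale~\cite{CDFMT} proved strong hardness results for the variant with shortest paths, and described the unrestricted case as a challenging open problem.

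\subsection{Our results}

We first answer that question.

\begin{theorem}\label{thm:xnlp}
\PC is XNLP-complete when parameterized by the width of a given path decomposition. In particular, it is W[$t$]-hard for every $t$ when parameterized by pathwidth or by treewidth.
\end{theorem}

The reduction uses bundles of parallel paths to force every solution path through prescribed edges. Each solution path then behaves like a Hamiltonian path, and can be made to execute a small nondeterministic program. Different paths interact only through the vertices that they must jointly cover, and this suffices to store integers as numbers of paths.

The degree of the polynomial must therefore grow with the treewidth, and one may ask how fast. Throughout the paper we write
\[
 \rho=2+\sqrt2 .
\]

\begin{theorem}\label{thm:algo}
On $n$-vertex graphs of treewidth at most $w$, where $w\ge2$, \PC can be solved deterministically in time $2^{w^{O(w)}}\cdot(k+1)^{O(\rho^w)}\cdot n$.
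\end{theorem}

A path can cross a bag in $w^{\Theta(w)}$ ways, but the matrix recording which crossings fit together has rank only $O(\rho^w)$ over $\mathrm{GF}(2)$~\cite{CKN}. The usual Gaussian elimination does not apply directly, because we must pair up two \emph{multisets} of $k$ partial paths. We analyse Hall's condition instead, and show that only as many counters as the rank need to be known exactly. All other counters can be rounded (Lemma~\ref{lem:boxes}). This holds for every compatibility relation, not just for paths.

The exponent in Theorem~\ref{thm:algo} is optimal up to a constant factor under the Primal Pathwidth ETH (pw-ETH), which states that \textsc{3-SAT} is not solvable in time subexponential in the pathwidth of the formula and polynomial in its length.

\begin{theorem}\label{thm:lower}
Assume the pw-ETH. There is $\delta>0$ such that, for every sufficiently large $w$, \PC cannot be solved in time $O(n^{\delta\rho^w})$ on $n$-vertex graphs of pathwidth at most $w$. In particular, no algorithm runs in time $f(\pw)\cdot n^{o(\rho^{\pw})}$, for any function $f$.
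\end{theorem}

We never assume the ETH itself. Theorems~\ref{thm:xnlp} and~\ref{thm:lower} both follow from one unconditional reduction (Theorem~\ref{thm:reduction}). It turns a constraint satisfaction problem of pathwidth $d$ into a graph of pathwidth only $\log_\rho d+O(1)$. To achieve this, every path carries one of $\Theta(\rho^w)$ addresses through the graph, encoded in the way it crosses the separators.

\subsection{Related works}

The closest earlier results are those of~\cite{FMMR}; see Table~\ref{tab:results}. For \textsc{Isometric Path Cover}, \cite{CDFMT} proves NP-hardness at constant pathwidth, and W[1]-hardness for pathwidth at constant diameter. Those reductions control the solution through distances, which play no role here. As they do, we use pendant leaves to fix the endpoints of all paths. General XP algorithms for choosing many MSO-definable sets appear in~\cite{GHKO}. An exponent that is exponential in a width parameter was previously met for \textsc{Graph Coloring} parameterized by clique-width~\cite{FGLSZ}.

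\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
 & \PP~\cite{FMMR} & \PC~\cite{FMMR} & \PC (this paper)\\
\midrule
status & FPT for treewidth & XP for treewidth & XNLP-complete for pathwidth\\
exponent of $n$ & $1$ & $\tw^{O(\tw)}$ & $\Theta(\rho^{\tw})$ under the pw-ETH\\
\bottomrule
\end{tabular}
\caption{Covering and partitioning by paths on graphs of bounded width.}
\label{tab:results}
\end{table}

\paragraph{Origin of the techniques.}
The constant $\rho$ comes from the work of Cygan, Kratsch and Nederlof~\cite{CKN} on Hamiltonian cycles. We use their rank theorem in the algorithm, and our addresses are their basis matchings, rewritten as lattice walks. Our switch is a version of the exclusive-or gadget of Garey, Johnson and Tarjan~\cite{GJT}. Representative sets for treewidth algorithms were developed in~\cite{BCKN,FLPS}. Representative sets of multisets were studied in~\cite{GLP}, for the different purpose of bounding multiplicities.

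\subsection{Organisation of this paper}

Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:hard} contains the reduction and proves Theorem~\ref{thm:lower} and the hardness part of Theorem~\ref{thm:xnlp}. Section~\ref{sec:algo} proves Theorem~\ref{thm:algo} and the membership part of Theorem~\ref{thm:xnlp}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$ and $\N=\{0,1,\dots\}$. For $a\in\N^X$ and $S\subseteq X$, let $a(S)=\sum_{x\in S}a(x)$. The sum $F+F'$ of two edge sets keeps multiplicities, and two parallel edges count as a cycle. Since paths may be repeated, we look for covers with exactly $k$ paths, where $1\le k\le n$.

A \emph{tree decomposition} of a graph assigns a set of vertices, called a bag, to each node of a tree. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The width is the largest bag size minus one. If the tree is a path, we speak of a \emph{path decomposition}. Treewidth $\tw$ and pathwidth $\pw$ are the corresponding minimum widths. An optimal tree decomposition can be found in time $2^{O(\tw^3)}n$~\cite{Bod}.

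XNLP is the class of parameterized problems solvable nondeterministically in time $f(p)n^{O(1)}$ and space $f(p)\log n$, where $p$ is the parameter. Hardness refers to parameterized reductions computable in space $f(p)+O(\log n)$, and implies W[$t$]-hardness for all $t$~\cite{BGNS}.

The \emph{primal graph} of a formula, or of a constraint satisfaction problem, joins two variables when they occur in a common constraint. We use the following form of the pw-ETH~\cite{PWETH}, which weakens the Primal Pathwidth SETH of Lampis~\cite{Lam}.

\begin{quote}
\textbf{pw-ETH.} There is $\varepsilon>0$ such that no algorithm, given a 3-CNF formula $\varphi$ and a path decomposition of its primal graph of width $p$, decides satisfiability in time $2^{\varepsilon p}|\varphi|^{O(1)}$.
\end{quote}

The formula may be exponentially longer than $p$. Splitting long clauses shows that if the pw-ETH fails, then CNF formulas with $p$ variables and clauses of any length can be decided in time $2^{\varepsilon p}|\varphi|^{O(1)}$, for every $\varepsilon>0$. Encoding vertices in binary then solves $t$-\textsc{Clique} with exponent $o(t)$. So the pw-ETH also follows from the assumption that $t$-\textsc{Clique} needs time $n^{\Omega(t)}$.

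The algorithm uses two further results.

\begin{theorem}[\cite{CKN}]\label{thm:ckn}
Let $P$ be a nonempty set of even size. Let $M_P$ be the $0/1$ matrix indexed by the perfect matchings on $P$, with $M_P[\mu,\mu']=1$ exactly when $\mu+\mu'$ is a single cycle. Then $M_P$ has rank $2^{|P|/2-1}$ over $\mathrm{GF}(2)$.
\end{theorem}

\begin{theorem}[\cite{Kan}]\label{thm:ilp}
Given a system of linear inequalities with $v$ variables and encoding length $\ell$, one can find an integer solution, or decide that none exists, in time $v^{O(v)}\ell^{O(1)}$.
\end{theorem}

\section{\PC Hardness with Respect to Pathwidth}\label{sec:hard}

We first present the source problem. We then show that paths can execute programs, build a gadget that transmits an address, and finally write the program of the reduction.

\subsection{The source problem: binary constraint satisfaction}

An instance of \CSP has variables with domain $\{0,\dots,L\}$, where $L\ge1$, and constraints $(x,y,R)$, where $x\ne y$ are variables and $R$ is a list of pairs of values. The question is whether some assignment gives $(x,y)$ a pair of $R$ for every constraint. This problem is XNLP-hard for the width of a given path decomposition of the primal graph, because its special case \textsc{List Coloring} is~\cite{BGNS}. The next lemma is the standard grouping argument.

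\begin{lemma}\label{lem:group}
Let $e\ge1$, and let $\varphi$ be a 3-CNF formula given with a path decomposition whose bags have size at most $p$. In time $(e\,|\varphi|\,2^{p/e})^{O(1)}$ one can construct an equivalent \CSP instance with $L=2^{\lceil p/e\rceil}$, together with a path decomposition whose bags have size at most $e+1$.
\end{lemma}

\begin{proof}
Greedily assign the Boolean variables to $p$ slots so that variables sharing a bag have different slots. Divide the slots into $e$ blocks of size at most $\lceil p/e\rceil$. Scan the decomposition while maintaining one current CSP variable per block, whose value encodes the bits in that block.

When a Boolean variable enters, create a new current variable for its block, constrained to agree with the previous one on all other slots. When a clause first lies in the current bag, create a variable that selects one of its literals. Join it to the current variable of each block met by the clause, by the constraint that the selected literal is true if it lies in that block. The instance is equivalent to $\varphi$. The $e$ current variables and the variable being created form the bags.
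\end{proof}

For $q\ge2$, put
\begin{equation}\label{eq:dq}
 d_q=\sum_{j\ge0}\binom{q}{2j}2^{q-2j}\,2^j=\frac{(2+\sqrt2)^q+(2-\sqrt2)^q}{2}\ \ge\ \frac{\rho^q}{2}.
\end{equation}

\begin{theorem}\label{thm:reduction}
There is an absolute constant $C$ with the following property. Given $q\ge2$ and a \CSP instance with a path decomposition whose bags have size at most $d_q$, one can construct an equivalent \PC instance $(G,k)$, with $k=d_qL$, and a path decomposition of $G$ of width at most $q+C$. The construction takes time polynomial in $d_q$, $L$ and the input size.
\end{theorem}

\subsection{Simulating programs by paths}

\begin{definition}
A \emph{program} has disjoint sets of states $V_0,\dots,V_m$ with $|V_0|=|V_m|=1$ and, for each \emph{step} $i\in[m]$, a set $A_i$ of arcs from $V_{i-1}$ to $V_i$. Parallel arcs are allowed. It also has a set $U$ of \emph{ports}, including two distinguished ports $\alpha\ne\beta$. Every arc $x$ \emph{emits} a set $F(x)$ of edges between ports, and every port is an end of some emitted edge.

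A \emph{run} is a directed path from $V_0$ to $V_m$. It is \emph{valid} if the sum of the edge sets emitted by its arcs is an $\alpha$--$\beta$ path, called its \emph{route}.

Finally, the program has \emph{demands} $(S,p)$, where $S\subseteq A_i$ for some step $i$ and $0\le p\le k$. A $k$-tuple of runs \emph{meets} this demand if at least $p$ of the runs use an arc of $S$.
\end{definition}

A port is \emph{alive} from the first to the last step in which some arc emits an edge at that port. The \emph{load} is the maximum number of ports alive at one step. A program is \emph{$c$-bounded} if every $V_i$ has at most $c$ states, every step has at most $c$ arcs and $c$ demands, and every arc emits at most $c$ edges.

\begin{lemma}[Simulation]\label{lem:sim}
Fix $c$. Given $k\ge1$ and a $c$-bounded program of load $\lambda$, one can construct a graph $G$ and a path decomposition of width $\lambda+O(1)$, in time polynomial in $k$ and the program size, such that the following hold.
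\begin{enumerate}[label=(\alph*),nosep]
\item If $G$ is covered by $k$ paths, then some $k$ valid runs meet all demands.
\item If $k$ valid runs meet all demands, and every port lies on one of their routes, then $G$ is covered by $k$ paths.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the demands with $p=0$.

\medskip\noindent\emph{Variables and constraints.}
Take one Boolean variable for each arc and one for each demand. A constraint is a set of variables of which exactly one must be true. The constraints of step $i$ are:
\begin{itemize}[nosep]
\item the set $A_i$;
\item if $i\ge2$, for each $v\in V_{i-1}$, the arcs of $A_{i-1}$ that enter $v$ together with the arcs of $A_i$ that do not leave $v$;
\item for each demand $(S,p)$ of step $i$, its variable together with $A_i\setminus S$.
\end{itemize}
The first kind selects one arc per step. The second says that the selected arcs enter $v$ exactly when they leave $v$. Thus satisfying assignments correspond to runs. By the third kind, the variable of a demand $(S,p)$ is true exactly when the run uses $S$.

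\medskip\noindent\emph{The graph $H$.}
We build a graph $H$ in which some edges are declared \emph{forced}. Start with the ports. For every variable and every constraint $z$, add a \emph{cell} consisting of two vertices $z^-,z^+$. Order the cells by step. Join $z^+$ by a forced edge to the minus vertex of the next cell, or to $\alpha$ if $z$ is last. Let $s$ be the minus vertex of the first cell. For every variable $x$, add the edge $x^-x^+$.

A \emph{switch} has six vertices $a_1,a_2,a_3,b_1,b_2,b_3$, three forced edges $a_jb_j$, and the four edges $a_1a_2$, $a_2a_3$, $b_1b_2$, $b_2b_3$. To add a switch \emph{owned by $x$ between $y$ and $y'$} is to add a new switch together with the edges $ya_1$ and $b_3y'$. We add such a switch between $z^-$ and $z^+$ whenever $x$ belongs to a constraint $z$, and between $y$ and $y'$ whenever $x$ is an arc and $yy'\in F(x)$.

Every variable $x$ owns at least one switch. Arrange its switches in a \emph{chain}: join $x^-$ to $b_1$ of the first, $a_3$ of each switch to $b_1$ of the next, and $a_3$ of the last to $x^+$. Each of $a_1,b_1,a_3,b_3$ now has exactly one edge leaving its switch.

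\medskip\noindent\emph{Full paths are valid runs.}
Call an $s$--$\beta$ path of $H$ \emph{full} if it contains every forced edge. A full path $P$ has exactly one unforced edge at each vertex of a cell or a switch.

Consider a switch. The path $P$ uses one of $a_1a_2,a_2a_3$ and one of $b_1b_2,b_2b_3$. It cannot use both $a_1a_2$ and $b_1b_2$, or both $a_2a_3$ and $b_2b_3$, as this would close a $4$-cycle. Hence $P$ crosses the switch once, in one of two ways:
\[
 \text{\emph{on}: } y,a_1,b_1,b_2,a_2,a_3,b_3,y';
 \qquad
 \text{\emph{off}: } b_1,a_1,a_2,b_2,b_3,a_3 .
\]
The two chain edges at a switch are both used if it is off, and both unused if it is on. So the switches of $x$ are all on or all off. Looking at $x^-$, they are on exactly when $P$ uses $x^-x^+$. In that case, set $x$ to true.

For a constraint $z$, the vertex $z^-$ has exactly one unforced edge in $P$, so exactly one variable of $z$ is true. We thus obtain a run. Starting from $s$, the path $P$ crosses the cells in order and arrives at $\alpha$. The rest of $P$ consists exactly of the switches between ports that are on, with their attaching edges. These represent the edges emitted by the run, so the run is valid.

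Conversely, a valid run gives a full path. Cross the cell of a true variable by its edge, the cell of a false variable by its chain, and the cell of a constraint by the switch of its true variable. Then follow the route, replacing each emitted edge by its switch. Every switch is crossed exactly once.

\medskip\noindent\emph{The graph $G$.}
Replace every forced edge by a \emph{bundle} of $k$ parallel paths of length two. If $x$ is the variable of a demand $(S,p)$, replace $x^-x^+$ by a bundle of $p$ such paths. Attach $k$ leaves to $s$ and $k$ leaves to $\beta$.

Suppose that $k$ paths cover $G$. There are $2k$ leaves, so both ends of every path are leaves. Such a path contains at most one middle vertex of each bundle, since two would close a cycle. Therefore every path uses every forced bundle, and at least $p$ paths use a bundle of size $p$. In particular, no path joins two leaves with the same neighbor. The paths thus project to $k$ full paths of $H$, whose runs meet all demands. This proves~(a).

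For~(b), take the $k$ corresponding full paths. Each contains all cells and switches, and together they contain all ports. Each bundle is used by at least as many paths as it has middle vertices, so we can distribute the paths to cover these. Finally, assign the leaves bijectively.

\medskip\noindent\emph{Pathwidth.}
Let $W_i$ consist of the cells of step $i$ and the switches created for the constraints and emitted edges of step $i$. Then $|W_i|=O(1)$. A variable of step $i$ owns switches only in $W_i\cup W_{i+1}$. The bags formed by $W_i$, $W_{i+1}$, $\alpha$ and the ports alive at step $i$ therefore give a path decomposition of $H$. Inserting the middle vertices and the leaves one at a time increases its width by at most one.
\end{proof}

\subsection{The channel gadget}

An \emph{address} $\theta$ consists of heights $g_0,\dots,g_q\in\{0,1,2\}$ with $g_0=g_q=1$ and $|g_i-g_{i-1}|\le1$, together with a set of \emph{marked} positions. A position $i\in[q]$ is \emph{flat} if $g_i=g_{i-1}$, and only flat positions may be marked.

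The nonflat positions come in consecutive pairs, each delimiting an excursion to height $0$ or $2$. Hence there are exactly $d_q$ addresses, by~\eqref{eq:dq}. The \emph{mirror} $\bar\theta$ has heights $2-g_i$, and marks the flat positions that $\theta$ does not mark.

\paragraph{Strips.}
Let $h_1,\dots,h_q$ be vertices called \emph{hubs}. A \emph{strip} has additional vertices $u_i,v_{i,1}$ for $0\le i\le q$ and $v_{i,2}$ for $1\le i\le q-1$. Those with first index $i$ form \emph{column} $i$. The \emph{pattern} of $\theta$ in the strip has the following edges at position $i$:
\begin{itemize}[nosep]
\item $u_{i-1}h_i$ and $h_iu_i$ if $i$ is marked, and $u_{i-1}u_i$ otherwise;
\item if $g_i\ge g_{i-1}$, the edges $v_{i-1,j}v_{i,j}$ for $1\le j\le g_{i-1}$, and also $h_iv_{i,g_i}$ if $g_i>g_{i-1}$;
\item if $g_i<g_{i-1}$, the edge $v_{i-1,1}h_i$, and also $v_{i-1,2}v_{i,1}$ if $g_{i-1}=2$.
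\end{itemize}
Thus a track runs along the $u_i$ and visits the marked hubs. In addition, $g_i$ \emph{strands} cross column $i$ through the vertices $v_{i,j}$. When the height increases, a new strand starts at the hub. When it decreases, the oldest strand ends at the hub.

\paragraph{Channels.}
A \emph{channel} from $\gamma$ to $\gamma'$ consists of these two terminals, $q$ hubs, and two strips on the same hubs. We use primes for the vertices of the second strip. For addresses $\theta,\eta$, let $E(\theta,\eta)$ consist of the pattern of $\theta$ in the first strip, the pattern of $\bar\eta$ in the second, and the five \emph{connectors}
\[
 \gamma u_0,\qquad u_qu'_q,\qquad u'_0v_{0,1},\qquad v_{q,1}v'_{q,1},\qquad v'_{0,1}\gamma'.
\]

\begin{lemma}\label{lem:channel}
The set $E(\theta,\theta)$ is a $\gamma$--$\gamma'$ path through all hubs. Conversely, if $E(\theta,\eta)$ is a $\gamma$--$\gamma'$ path, then $\theta$ and $\eta$ have the same heights, and every position marked in $\theta$ is marked in $\eta$.
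\end{lemma}

\begin{proof}
In $E(\theta,\theta)$, every flat hub lies on exactly one of the two tracks. At every nonflat hub, a strand of one strip arrives from the left and a strand of the other strip leaves to the right. The strands therefore form two disjoint left-to-right paths from $\{v_{0,1},v'_{0,1}\}$ to $\{v_{q,1},v'_{q,1}\}$. The connectors join these and the two tracks into one path.

Now suppose that $E(\theta,\eta)$ is a $\gamma$--$\gamma'$ path. A pattern gives a hub degree $1$ at a nonflat position, degree $2$ at a marked position, and degree $0$ otherwise. Every hub has total degree $0$ or $2$. Hence $\theta$ and $\eta$ have the same nonflat positions. Moreover, a position marked in $\theta$ is unmarked in $\bar\eta$, and so is marked in $\eta$.

If the heights of $\theta$ and $\eta$ differ, then $\theta$ and $\bar\eta$ make the same excursion between two nonflat positions $i<j$. If it has height $0$, no strand crosses column $i$. If it has height $2$, the two strands coming from the left both end at $h_j$, while the two strands continuing to the right both start at $h_i$. The tracks avoid nonflat hubs. In either case the connector $v_{q,1}v'_{q,1}$ is therefore disconnected from $\gamma$, a contradiction.
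\end{proof}

\subsection{Construction of the program}

Fix an instance as in Theorem~\ref{thm:reduction}, and put $d=d_q$ and $k=dL$. Greedily give each CSP variable $x$ an address $\theta(x)$, so that variables sharing a bag have different addresses.

In the intended solution, $L$ runs carry each address, and each run has a \emph{data bit}. The value of $x$ is the number of runs with address $\theta(x)$ whose data bit is $1$. One of the runs also serves as a \emph{controller}.

We describe a nondeterministic procedure with a constant number of bits of memory. The states of the program are the memory contents at each step, and its arcs are the permitted choices. The step number and the instance are hard-wired, so they take no memory. A last step erases the memory.

\paragraph{Initial step.}
The run sets its data bit to $0$ and chooses whether it is a controller. We demand at least one controller and at least $k-1$ non-controllers.

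\paragraph{Sweeps.}
The program contains \emph{sweeps} numbered $0,\dots,r^*$, each with $q$ steps. The ports are the vertices of $r^*$ channels, where channel $r$ goes from $\gamma_{r-1}$ to $\gamma_r$, and distinct channels share only these terminals. Put $\alpha=\gamma_0$ and $\beta=\gamma_{r^*}$.

In sweep $r$, the run guesses an address $\eta_r$ one position at a time, remembering only the current height. At step $i$ of the sweep, it emits the edges at position $i$ of
\begin{itemize}[nosep]
\item the pattern of $\bar\eta_r$ in the second strip of channel $r$, if $r\ge1$;
\item the pattern of $\eta_r$ in the first strip of channel $r+1$, if $r<r^*$.
\end{itemize}
If $r\ge1$, the last step also emits the connectors of channel $r$. Altogether, the run emits $E(\eta_{r-1},\eta_r)$ in channel $r$. It is valid exactly when each of these sets is a $\gamma_{r-1}$--$\gamma_r$ path.

Every sweep \emph{tests} a hard-wired address $\theta$: using one more bit of memory, the run determines whether $\eta_r=\theta$. If so, it \emph{passes} the test.

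For $i\in[q]$, let $M_i$ be $L$ times the number of addresses that mark $i$. We demand that at least $M_i$ runs mark position $i$ in sweep $0$, and that at least $k-M_i$ runs do not mark it in sweep $r^*$. These are the \emph{mark demands}.

\paragraph{Events.}
After the initial step, the program is a sequence of events. First comes an event $\mathsf{count}(\theta)$ for every address $\theta$. Then we scan the path decomposition. At each bag, we add $\mathsf{set}(x)$ for every variable that enters, followed by $\mathsf{check}(x,y,R)$ for every constraint whose variables are together for the first time.

\begin{description}[leftmargin=1.5em]
\item[$\mathsf{count}(\theta)$.] Perform a sweep testing $\theta$. We demand that at least $L$ runs pass.

\item[$\mathsf{set}(x)$.] Perform a sweep testing $\theta(x)$. A run that passes chooses a new data bit. No other event changes the data bit.

\item[$\mathsf{check}(x,y,R)$.] Perform two sweeps, testing $\theta(x)$ and $\theta(y)$. Let $b$ be the data bit of the run. The run has \emph{kind} $(x,b)$ if it passes the first test, kind $(y,b)$ if it passes only the second, and no kind otherwise.

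Next, go through the pairs $(\ell,\ell')\in R$. A controller must \emph{select} exactly one pair, deciding upon reaching each pair whether to select it. Each pair has $2L$ further steps, called \emph{tokens}: $\ell$ of kind $(x,1)$, $L-\ell$ of kind $(x,0)$, $\ell'$ of kind $(y,1)$, and $L-\ell'$ of kind $(y,0)$. There are two ways to \emph{collect} tokens:
\begin{enumerate}[label=(\roman*),nosep]
\item a controller collects all tokens of the pairs that it does not select;
\item in addition, every run may collect at most one token of its own kind during this event.
\end{enumerate}
For every token, we demand that at least one run collects it.
\end{description}

\begin{lemma}\label{lem:load}
The program is $c$-bounded for an absolute constant $c$, has load $q+O(1)$, and has size polynomial in $d$, $L$ and the input size.
\end{lemma}

\begin{proof}
The memory holds the controller bit, the data bit, a height, two test results, the status of the selection, and whether rule~(ii) has been used. Each step has a constant number of choices, emitted edges and demands. The size bound follows by counting sweeps and tokens.

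The hub $h_i$ of channel $r$ is alive from step $i$ of sweep $r-1$ to step $i$ of sweep $r$. So at most $q+1$ hubs are alive at once. A vertex in an inner column of a strip is alive for two consecutive steps. The remaining ports are the terminals and the vertices in columns $0$ and $q$. There are $O(1)$ of them per channel, and each is alive only within two consecutive sweeps and the steps between them.
\end{proof}

\subsection{Forward direction}

\begin{lemma}\label{lem:forward}
If the \CSP instance is satisfiable, then there are $k$ valid runs that meet all demands and whose routes contain all ports.
\end{lemma}

\begin{proof}
For each address $\theta$, take $L$ runs that guess $\theta$ in every sweep, and make one of the $k$ runs the controller. By Lemma~\ref{lem:channel} the runs are valid. They meet the initial demands, the mark demands and the demands of the $\mathsf{count}$ events.

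Fix a satisfying assignment. At $\mathsf{set}(x)$, let the number of runs with address $\theta(x)$ that choose bit $1$ equal the value of $x$. These bits do not change until all checks involving $x$ are over, because every variable set in the meantime shares a bag with $x$. In each check, the controller selects the pair of assigned values. For each kind, this pair has exactly as many tokens as there are runs of that kind, so rule~(ii) collects them all. Rule~(i) collects all other tokens.

Every route contains all hubs, tracks and terminals, and columns $0$ and $q$ of every strip. The remaining ports are visited by a run with $g_1=\dots=g_{q-1}=2$ in the first strips, and by a run with $g_1=\dots=g_{q-1}=0$ in the second strips.
\end{proof}

\subsection{Backward direction}

\begin{lemma}\label{lem:backward}
If $k$ valid runs meet all demands, then the \CSP instance is satisfiable.
\end{lemma}

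\begin{proof}
By Lemma~\ref{lem:channel}, each run guesses the same heights in all sweeps, and its set of marked positions can only grow. For every position $i$, the mark demands say that at least $M_i$ runs mark $i$ in the first sweep and at most $M_i$ do so in the last. Hence no run ever gains a mark, and each run guesses a single address throughout. By the $\mathsf{count}$ events, each of the $d$ addresses is carried by at least $L$ runs. As $k=dL$, each is carried by exactly $L$.

Assign to $x$ the number of runs with address $\theta(x)$ whose data bit is $1$ just after $\mathsf{set}(x)$. As in the previous proof, these bits are unchanged at every check involving $x$.

The initial demands give exactly one controller. Let $(\ell,\ell')\in R$ be the pair that it selects in $\mathsf{check}(x,y,R)$. The tokens of this pair must be collected under rule~(ii), and hence by distinct runs. So at least $\ell$ runs have kind $(x,1)$, and at least $L-\ell$ have kind $(x,0)$. Only $L$ runs have address $\theta(x)$, so $x$ has value $\ell$. Likewise $y$ has value $\ell'$, and the constraint is satisfied.
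\end{proof}

Applying Lemma~\ref{lem:sim} to the program, and using Lemmas~\ref{lem:load}--\ref{lem:backward}, proves Theorem~\ref{thm:reduction}.

\subsection{Consequences of the reduction}

\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:xnlp}]
Given a \CSP instance with bags of size at most $p$, apply Theorem~\ref{thm:reduction} with the least $q\ge2$ such that $d_q\ge p$. Then $d_q=O(p)$, and the output has width $O(\log(p+1))$.

The reduction can be carried out in space $f(p)+O(\log n)$. Each vertex, edge and bag of the output is determined by a constant number of counters and addresses. The address of a variable can be recomputed when needed by scanning the decomposition, storing only the addresses of the current bag in the order of its elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\varepsilon$ be as in the pw-ETH. For $q\ge2$, put $e=d_q-1\ge\rho^q/4$. Take a formula $\varphi$ with bags of size at most $p$, and apply Lemma~\ref{lem:group} followed by Theorem~\ref{thm:reduction}. This gives an equivalent \PC instance of pathwidth at most $q+C$. Both its size and the construction time are $O\bigl((d_q|\varphi|2^{p/e})^{c_0}\bigr)$, for an absolute constant $c_0$.

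Let $\delta=\varepsilon/(4c_0\rho^C)$, and fix $w=q+C$ with $q\ge2$ and $\delta\rho^w\ge1$. An algorithm running in time $O(n^{\delta\rho^w})$ at pathwidth $w$ would decide $\varphi$ in time
\[
 2^{c_0\delta\rho^wp/e}\,|\varphi|^{O(1)}\le 2^{\varepsilon p}\,|\varphi|^{O(1)},
\]
since $w$ is a constant. This contradicts the pw-ETH.
\end{proof}

Theorem~\ref{thm:reduction} also transfers other lower bounds. For example, $t$-\textsc{Clique} is a \CSP with $t$ variables. If it needs time $n^{t^{\Omega(1)}}$, then \PC needs time $n^{2^{\Omega(w)}}$ at pathwidth $w$.

\section{Algorithm Parameterized by Treewidth}\label{sec:algo}

Our dynamic program stores vectors that count partial paths of each type. We first prove the general lemma that allows most of these vectors to be discarded.

\subsection{Representing multisets by boxes}

Let $\sim$ be a relation between finite sets $X$ and $Y$, and put $N=|X|\ge1$. For $S\subseteq X$, let $\Gamma(S)$ be the set of elements of $Y$ related to some element of $S$. We view $a\in\N^X$ and $b\in\N^Y$ with $a(X)=b(Y)=k$ as multisets. We say that $a$ \emph{matches} $b$ if their elements can be paired bijectively along $\sim$. By Hall's theorem, this holds exactly when
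\[
 a(S)\le b(\Gamma(S))\qquad\text{for all }S\subseteq X.
\]

\begin{lemma}[Box lemma]\label{lem:boxes}
Given $X$ and integers $h,k\ge1$, one can list a family $\cB$ of at most $(2N)^{O(N)}(k+1)^{h+1}$ subsets of $\{a\in\N^X:a(X)=k\}$, called boxes, in time $|\cB|(N\log(k+1))^{O(1)}$. Each box is defined by $2N$ linear inequalities with $0/1$ coefficients, and the following holds.

Let $\sim$ be any relation between $X$ and a finite set $Y$ whose $0/1$ matrix has rank at most $h$ over some field. If $a$ matches $b$, then some box contains $a$ and consists only of vectors that match $b$.
\end{lemma}

The proof uses an ordering that is adapted to all scales of a submodular function at once. For an ordering $x_1,\dots,x_N$ of $X$, write $C_i=\{x_1,\dots,x_i\}$. A set $S$ \emph{cuts at} $i\in[N-1]$ if it contains exactly one of $x_i$ and $x_{i+1}$.

\begin{lemma}\label{lem:order}
Let $\sigma\colon2^X\to\N$ be submodular, with $\sigma(\emptyset)=\sigma(X)=0$. There is an ordering of $X$ such that $\sigma(C_i)\le N^2\sigma(S)$ whenever $S$ cuts at $i$.
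\end{lemma}

\begin{proof}
For $j\in\N$, call $S$ a \emph{$j$-generator} if $\sigma(S)\le j$. Let $\cL_j$ be the closure of the $j$-generators under union and intersection. It contains $\emptyset$ and $X$. By distributivity, each member of $\cL_j$ is a union of intersections of $j$-generators. At most $N$ intersections are needed, one for each element of the union. Each intersection needs at most $N$ generators, one for each element that it misses. As $\sigma$ is submodular and nonnegative, both $\sigma(S\cup S')$ and $\sigma(S\cap S')$ are at most $\sigma(S)+\sigma(S')$. Therefore
\begin{equation}\label{eq:lattice}
 \sigma(S)\le N^2j\qquad\text{for all }S\in\cL_j .
\end{equation}

Choose a maximal chain $\cC_0$ in $\cL_0$, and successively extend $\cC_{j-1}$ to a maximal chain $\cC_j$ in $\cL_j$. For large $j$ we have $\cL_j=2^X$, so the final chain is $C_0\subset\dots\subset C_N$ for some ordering of $X$.

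Let $S$ cut at $i$, and put $j=\sigma(S)$. Suppose that $C_i\notin\cC_j$. Then $x_i,x_{i+1}\in C'\setminus C$ for two consecutive members $C\subset C'$ of $\cC_j$. The set $C\cup(S\cap C')$ belongs to $\cL_j$ and lies strictly between $C$ and $C'$, contradicting maximality. Hence $C_i\in\cC_j$, and~\eqref{eq:lattice} gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boxes}]
Partition $\{0,\dots,k\}$ into consecutive intervals, called \emph{scales}. The scale starting at $p$ ends at $p+\lfloor p/N^3\rfloor$, or at $k$ if that is smaller. Any $p',p''$ in one scale satisfy $|p'-p''|\le p'/N^3$. The starting points grow by a factor of at least $1+N^{-3}$, so there are at most $2N^3(1+\ln k)$ scales.

A box is specified by
\begin{itemize}[nosep]
\item an ordering of $X$;
\item integers $0=z_0\le z_1\le\dots\le z_N\le k$ with at most $h$ strict inequalities $z_{i-1}<z_i$;
\item scales $J_1,\dots,J_N$.
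\end{itemize}
It consists of the vectors $a'\in\N^X$ with $a'(X)=k$ such that $z_i-a'(C_i)\in J_i$ for all $i\in[N]$. The number of boxes is at most
\[
 N!\cdot2^N(k+1)^h\cdot\bigl(2N^3(1+\ln k)\bigr)^N .
\]
Since $(1+\ln k)^N\le N!\exp(1+\ln k)\le3k\cdot N!$, this is within the stated bound.

Suppose that $a$ matches $b$. The slack $\sigma(S)=b(\Gamma(S))-a(S)$ is nonnegative and vanishes on $\emptyset$ and $X$. It is submodular, being a coverage function minus a modular function. Take the ordering from Lemma~\ref{lem:order}, and put $z_i=b(\Gamma(C_i))$.

Whenever $z_{i-1}<z_i$, choose $y_i\in\Gamma(C_i)\setminus\Gamma(C_{i-1})$. Then $x_i\sim y_i$, and $x_j\not\sim y_i$ for $j<i$. These pairs index a triangular submatrix with ones on its diagonal, so there are at most $h$ of them. Let $J_i$ be the scale containing $z_i-a(C_i)=\sigma(C_i)$. We have specified a box that contains $a$.

Let $a'$ lie in this box, and put $\Delta_i=a'(C_i)-a(C_i)$. Then $\Delta_0=\Delta_N=0$ and $|\Delta_i|\le\sigma(C_i)/N^3$. For every $S\subseteq X$, telescoping gives
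\[
 a'(S)-a(S)=\sum_{i:\,x_i\in S}(\Delta_i-\Delta_{i-1})
 \le\sum_{i:\,S\text{ cuts at }i}|\Delta_i|
 \le N\cdot\frac{N^2\sigma(S)}{N^3}=\sigma(S).
\]
Thus $a'(S)\le b(\Gamma(S))$ for all $S$, and $a'$ matches $b$.
\end{proof}

\subsection{Objects of the dynamic programming}

Let $G^+$ be obtained from $G$ by adding two adjacent vertices $s,t$, both adjacent to all of $V(G)$. A \emph{tour} is the edge set of a cycle of $G^+$ through the edge $st$. Tours correspond to paths of $G$. We therefore seek a \emph{solution}, that is, a $k$-tuple of tours that together visit all of $V(G)$.

We use a rooted binary tree whose leaves are the edges of $G^+$ other than $st$. For a node $u$, let $E_u$ be the set of edges below $u$. The \emph{boundary} $\partial_u$ consists of the vertices incident both with an edge of $E_u$ and with an edge of $E(G^+)\setminus E_u$. The other vertices incident with $E_u$ are \emph{interior}. Note that $s$ and $t$ are never interior.

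We can ensure that $|\partial_u|\le w+3$ for all $u$. Take a tree decomposition of $G$ of width at most $w$ and add $s,t$ to all bags. Duplicating bags as needed, make it binary and hang each edge as a new leaf below a bag containing its ends. Remove the subtrees without edges and suppress the nodes with one child. Every boundary is then contained in a bag, and the tree has $O(wn)$ nodes.

\paragraph{Pieces and traces.}
A \emph{piece} at $u$ is a set $F\subseteq E_u$ that forms a possibly empty union of vertex-disjoint paths, all of whose ends lie in $\partial_u$. The intersection of a tour with $E_u$ is a piece. The \emph{trace} of $F$ is the pair $(\mu,D)$, where the matching $\mu$ pairs the two ends of each path, and $D$ is the set of boundary vertices of degree two in $F$.

Let $X_u$ be the set of all pairs $(\mu,D)$, where $\mu$ is a set of disjoint pairs in $\partial_u$ and $D\subseteq\partial_u\setminus V(\mu)$. Then $|X_u|\le w^{O(w)}$. Let $Y_u$ be the family of subsets of $E(G^+)\setminus E_u$ that contain $st$. This family is used only in the analysis.

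Write $(\mu,D)\sim F'$, for $F'\in Y_u$, if no edge of $F'$ touches $D$ and $\mu+F'$ is a single cycle. If $F$ has trace $(\mu,D)$, then
\begin{equation}\label{eq:compatible}
 F\cup F'\text{ is a tour}\iff(\mu,D)\sim F'.
\end{equation}
Indeed, if $F'$ touches $D$, then some vertex has degree at least three. Otherwise $F\cup F'$ is a subdivision of $\mu+F'$.

\begin{lemma}\label{lem:rank}
The matrix of $\sim$ has rank at most $\rho^{|\partial_u|}$ over $\mathrm{GF}(2)$.
\end{lemma}

\begin{proof}
Group the rows $(\mu,D)$ by $P=V(\mu)$ and $D$. If $P=\emptyset$, the group has one row. Otherwise, a column $F'$ that is nonzero in the group avoids $D$ and is a union of disjoint paths whose set of ends is $P$. If $\mu'$ pairs these ends, the entry in row $(\mu,D)$ is $M_P[\mu,\mu']$. By Theorem~\ref{thm:ckn}, every group has rank at most $2^{|P|/2}$. The total rank is thus at most
\[
 \sum_{P\subseteq\partial_u}2^{|\partial_u|-|P|}\,2^{|P|/2}=(2+\sqrt2)^{|\partial_u|}.\qedhere
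\]
\end{proof}

Put $h=\lfloor\rho^{w+3}\rfloor$, and let $\cB_u$ be the family of boxes given by Lemma~\ref{lem:boxes} for $X_u$, $h$ and $k$.

\paragraph{Partial solutions and profiles.}
A \emph{partial solution} at $u$ is a $k$-tuple of pieces that together touch all interior vertices. Its \emph{profile} $a\in\N^{X_u}$ counts the pieces with each trace. The profile determines the set $W(a)$ of boundary vertices touched by some piece. A solution restricts to a partial solution at every node, and so has a profile there.

\subsection{Computation of the tables}

We compute a table $\cA_u$ of profiles for each node, from the leaves to the root.

\paragraph{Leaf node.}
Here $E_u$ is a single edge. Both its ends are in $\partial_u$, as $G^+$ has minimum degree at least two. We store all $k+1$ profiles.

\paragraph{Internal node.}
Let $u$ have children $u_1,u_2$. Pieces $F_1$ at $u_1$ and $F_2$ at $u_2$ can meet only in $\partial_{u_1}\cap\partial_{u_2}$. Their union is a piece at $u$ exactly when all degrees are at most two, the sum of their matchings is acyclic, and all vertices of degree one lie in $\partial_u$. These conditions, and the trace of the union, depend only on the traces $x_1,x_2$ of $F_1,F_2$. When they hold, we write $x_1\oplus x_2$ for the resulting trace.

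Call a pair $(a_1,a_2)\in\cA_{u_1}\times\cA_{u_2}$ \emph{admissible} if
\[
 (\partial_{u_1}\cup\partial_{u_2})\setminus\partial_u\subseteq W(a_1)\cup W(a_2).
\]
A \emph{product} of this pair is a vector $a\in\N^{X_u}$ for which there are integers $m_{x_1,x_2}\ge0$, indexed by the pairs for which $x_1\oplus x_2$ is defined, such that
\[
 \sum_{x_2}m_{x_1,x_2}=a_1(x_1),\qquad
 \sum_{x_1}m_{x_1,x_2}=a_2(x_2),\qquad
 \sum_{x_1\oplus x_2=x}m_{x_1,x_2}=a(x)
\]
for all $x_1$, $x_2$ and $x$. All products of the pair have the same set $W(a)=(W(a_1)\cup W(a_2))\cap\partial_u$.

For every admissible pair and every box $B\in\cB_u$, use Theorem~\ref{thm:ilp} to find a product in $B$, if there is one. This is an integer program in $w^{O(w)}$ variables. For each box $B$ and each set $W\subseteq\partial_u$, store in $\cA_u$ one of the products found in $B$ with $W(a)=W$, if any.

\subsection{Correctness and complexity of the algorithm}

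\begin{lemma}\label{lem:invariant}
For every node $u$, the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Every vector of $\cA_u$ is the profile of a partial solution at $u$.
\item Every solution can be modified, by changing only edges of $E_u$ in each tour, into a solution whose profile at $u$ belongs to $\cA_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear at a leaf. Let $u$ be an internal node, and assume them for its children.

For~(a), take partial solutions with profiles $a_1,a_2$ and pair their pieces according to the numbers $m_{x_1,x_2}$. The unions are pieces at $u$, with profile $a$. An interior vertex of $u$ is either interior to a child or belongs to $(\partial_{u_1}\cup\partial_{u_2})\setminus\partial_u$. By induction and admissibility, it is touched.

For~(b), apply the statement at $u_1$ and then at $u_2$. The second modification does not affect $E_{u_1}$. We obtain a solution $(Z_1,\dots,Z_k)$ whose profiles $a_1,a_2$ at the children are both in their tables. The vertices of $(\partial_{u_1}\cup\partial_{u_2})\setminus\partial_u$ belong to $G$, lie in both child boundaries, and have all their edges in $E_u$. Hence $(a_1,a_2)$ is admissible, and the profile $a$ of the solution at $u$ is one of its products.

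Let $b\in\N^{Y_u}$ count the sets $Z_i\setminus E_u$. By~\eqref{eq:compatible}, $a$ matches $b$. By Lemmas~\ref{lem:boxes} and~\ref{lem:rank}, some box $B\in\cB_u$ contains $a$ and consists only of vectors matching $b$. The algorithm has therefore stored some $a'\in B$ with $W(a')=W(a)$.

By~(a), $a'$ is the profile of a partial solution $(F_1,\dots,F_k)$. As $a'$ matches $b$, we can number its pieces so that each $F_i\cup(Z_i\setminus E_u)$ is a tour. These tours visit all interior vertices. They visit all of $W(a)$, because $W(a')=W(a)$. Every other vertex of $G$ is touched by some $Z_i\setminus E_u$. So they form the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
At the root, the boundary is $\{s,t\}$ and the interior is $V(G)$. A partial solution there extends to a solution exactly when its $k$ pieces all have trace $(\{st\},\emptyset)$. By Lemma~\ref{lem:invariant}, the instance is positive exactly when the root table contains this profile.

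Every family of boxes, and every table, has size at most $2^{w^{O(w)}}(k+1)^{h+1}$. At each of the $O(wn)$ nodes, we solve one integer program for each triple of two table entries and a box. By Theorem~\ref{thm:ilp}, each takes time $2^{w^{O(w)}}(\log(k+1))^{O(1)}$. Including the computation of the decomposition, the total time is
\[
 2^{w^{O(w)}}\,(k+1)^{3h+4}\,n,\qquad\text{where }h\le\rho^{w+3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the membership part of Theorem~\ref{thm:xnlp}]
Given a path decomposition of width $w$, order the edges by the first bag containing them, and use the binary tree that adds one edge at a time. Instead of computing tables, guess one profile at each leaf and one product at each internal node, check admissibility, and accept if the root profile is the one above. The accepting computations correspond to solutions. Only a constant number of profiles and one family $(m_{x_1,x_2})$ are stored at a time. This takes space $f(w)\log n$ and time $f(w)n^{O(1)}$.
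\end{proof}

\section{Conclusion}\label{sec:conclusion}

Allowing paths to overlap has a large and precisely measurable cost. \PP is FPT for treewidth, whereas \PC is XNLP-complete for pathwidth and, under the pw-ETH, has optimal exponent $\Theta((2+\sqrt2)^w)$ on graphs of treewidth or pathwidth $w$. The quantity that is the \emph{running time} for one Hamiltonian cycle on a path decomposition~\cite{CKN} becomes the \emph{exponent} for many overlapping paths.

Two directions seem natural. First, our switches and channels use crossings. Is \PC FPT for treewidth on planar graphs, and if not, what is its optimal exponent there? Second, Lemma~\ref{lem:boxes} applies whenever many partial solutions must be paired across a separator. It would be interesting to know whether it gives optimal exponents for other covering problems, such as \textsc{Isometric Path Cover} parameterized by treewidth and diameter~\cite{CDFMT}.

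\end{document}
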